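# Regular models of Siegel modular varieties at paramodular level $p^2$

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every $g\ge2$ and every prime $p$, we construct a regular model over $\mathbb Z_{(p)}$ of the moduli space of $g$-dimensional abelian varieties with a polarization of type $(1,\dots,1,p^2)$. This level is not parahoric. The special fiber has simple normal crossings, with multiplicities $1$, $p-1$ and $p+1$. We deduce semi-stable reduction over a tame extension, and we resolve the integral moduli space of type $(1,\dots,1,d)$ for every cube-free $d$.

## 1. Introduction

### 1.1. Motivation

Let $\mathcal A_{g,d}$ be Mumford's moduli space of $g$-dimensional abelian schemes with a polarization $\lambda$ of degree $d^2$. By the work of Mumford and Norman–Oort [NO80], it is a flat local complete intersection over $\mathbb Z$. Its irreducible components in characteristic $p$ were determined by de Jong [dJ93a]. It has bad reduction at the primes dividing $d$, and a basic problem is to find regular models at these primes.

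The known answers assume that the $p$-part of $\ker\lambda$ is killed by $p$. The level is then parahoric, and the singularities are those of a local model defined by linear algebra. For these levels and odd $p$, regular models were recently constructed by Yang, Zachos and Zhao [YZZ26]. As Yu points out in [Yu09], the method of local models is confined to this case.

Much less is known beyond parahoric level. Pappas and Rapoport [PR26] ask for a theory of integral models at levels of depth zero, meaning those that contain the pro-unipotent radical of a parahoric subgroup. They develop such a theory for levels of type $\Gamma_1(p)$. For $g=2$, a regular model at a level of that type was given by Shadrach [Sha13].

In this paper we treat the first polarizations outside the range of local models, those of type $(1,\dots,1,p^2)$. Their level has depth zero but contains no pro-$p$ Iwahori subgroup. To our knowledge, no regular model of this level was known for any $g\ge3$.

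### 1.2. The model

Fix $g\ge2$ and a prime $p$, and put $n=g(g+1)/2$. Let $\mathcal A$ be the moduli scheme over $\mathbb Z_{(p)}$ of $g$-dimensional abelian schemes $A$ with a polarization $\lambda$ of a fixed type prime to $p$ and a level $N$ structure, where $N\geq3$ is prime to $p$. It is smooth of relative dimension $n$.

The *naive model* $\mathcal N$ is the projective $\mathcal A$-scheme of finite locally free subgroups $H\subset A[p]$ of order $p^2$. Let $\mathcal N^{\rm iso}\subset\mathcal N$ be the closed subscheme on which $H$ is isotropic for the Weil pairing. The generic fiber of $\mathcal N$ is finite étale over $\mathcal A_{\mathbb Q}$ and decomposes as
$$\mathcal N_{\mathbb Q}=\mathcal N^{\rm iso}_{\mathbb Q}\sqcup \mathrm{Sh}.$$
The second piece is the moduli space of polarizations whose type at $p$ is $(1,\dots,1,p^2)$; see §5.1.

Let $\mathcal I\subset\mathcal O_{\mathcal N}$ be the ideal of $(g-1)$-minors of $\operatorname{Lie}A\to\operatorname{Lie}(A/H)$. It is the unit ideal on the generic fiber. We define $\mathcal X$ and $\mathcal X^{\rm iso}$ as the scheme-theoretic closures of $\mathrm{Sh}$ and $\mathcal N^{\rm iso}_{\mathbb Q}$ in the blow-up of $\mathcal N$ along $\mathcal I$.

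**Theorem 1.2.1** (cf. §§3–4).

1. *The scheme $\mathcal X$ is regular, flat over $\mathbb Z_{(p)}$ and projective over $\mathcal A$. Its generic fiber is $\mathrm{Sh}$.*
2. *There are non-empty smooth divisors $B,E,S$ on $\mathcal X$, crossing normally, such that*
$$\operatorname{div}(p)=B+(p-1)E+(p+1)S.$$
3. *The divisor $S$ is cut out by $\mathcal I$, and $E=\mathcal X\cap\mathcal X^{\rm iso}$. At geometric points, $H$ is non-isotropic outside $E\cup S$, étale on $E\setminus(B\cup S)$, and isomorphic to $\alpha_p^2$ on $S$.*

**Corollary 1.2.2.** *Let $m=\operatorname{lcm}(p-1,p+1)$. Then $\mathrm{Sh}$ has a semi-stable model over $\mathbb Z_p[p^{1/m}]$ which is projective over the base change of $\mathcal A$.*

### 1.3. Inseparable polarizations

Let $(d_1,\dots,d_g)$ be a polarization type, with $d_1\mid\dots\mid d_g$, and put $d=d_1\cdots d_g$. Impose a level $N\ge3$ prime to $d$. Let $\mathcal M\subset\mathcal A_{g,d}$ be the closure, over $\mathbb Z[1/N]$, of the locus of this type in characteristic zero.

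**Theorem 1.3.1.** *Assume that $d$ is cube-free and that $d_{g-1}$ is odd. There is a proper morphism $\widetilde{\mathcal M}\to\mathcal M$, which is an isomorphism away from the primes dividing $d$, such that $\widetilde{\mathcal M}$ is regular and its reduced closed fibers are divisors with simple normal crossings.*

This covers the type $(1,\dots,1,d)$ for every cube-free $d$. It covers all of $\mathcal A_{g,d}$ if moreover $4\nmid d$. At the primes dividing $d_{g-1}$ we quote [YZZ26].

**Proposition 1.3.2.** *If $d$ is cube-free and $4\nmid d$, then $\mathcal M$ is normal and Cohen–Macaulay.*

### 1.4. Comments

We do not compute the deformation rings of $\mathcal N$, whose equations involve Frobenius. Crystalline theory gives these equations to second order. After the blow-up, this is enough to place $\mathcal X\cup\mathcal X^{\rm iso}$ in a hypersurface of multiplicity at most two. The branch $\mathcal X^{\rm iso}$ has parahoric level and can be computed, and the remaining branch is then forced to be regular. The multiplicity $p+1$ comes from a degree computation on a fiber $\mathbb P^3$ of the blow-up.

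Removing a known divisor from an obstruction locus is the idea behind the difference divisors studied by Terstiege [Ter12] and Zhu [Zhu23]. Their setting is closest to the case $g=2$, where a polarization imposes a single equation from the start. Adjoining a line where a matrix vanishes and passing to the flat closure is the technique used for splitting models in [Krä03, HLS24]. The factorization (2.2.1) below is the rank two case of the complete collineations used by Faltings [Fal97]. The multiplicities $1,p-1,p+1$ also occur in Edixhoven's model of the modular curve of level $\Gamma_0(p^2)$ [Edi90].

Our argument depends on the reduction to one equation. It does not treat $d$ divisible by a cube.

### 1.5. The structure of the paper

Section 2 introduces coordinates and describes $\mathcal X^{\rm iso}$. Section 3 proves that $\mathcal X$ is regular. Section 4 computes the multiplicities and proves Corollary 1.2.2. Section 5 contains the applications to $\mathcal A_{g,d}$.

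### 1.6. Notations

- We put $k=\overline{\mathbb F}_p$ and $W=W(k)$, and write $[a]\in W$ for the Teichmüller lift of $a\in k$. Theorem 1.2.1 can be checked over $W$, and we work over $W$ in its proof.
- The adjugate of a $2\times2$ matrix $\gamma$ is $\gamma^*$. Up to sign and order, its entries are those of $\gamma$.
- For an ideal $\mathfrak m$, the ideal generated by the $p$-th powers of its elements is $\mathfrak m^{[p]}$.
- Elements of a regular local ring are *transversal* if the non-units among them form part of a regular system of parameters.

## 2. Moduli problems

### 2.1. Frames

Let $R$ be a complete noetherian local $W$-algebra with residue field $k$, and let $(A,H)\in\mathcal N(R)$. Put $A'=A/H$. Let $\phi:A\to A'$ be the projection and $\psi:A'\to A$ the isogeny with $\psi\phi=p$.

Write $\mathcal F\subset D$ and $\mathcal F'\subset D'$ for the Hodge filtrations in the de Rham homology of $A$ and $A'$. The polarization gives a perfect alternating form $\langle\,,\rangle$ on $D$, for which $\mathcal F$ is Lagrangian.

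A *basis of $(D,D')$* is a pair of bases $e_1,\dots,e_g,f_1,\dots,f_g$ of $D$ and $e'_1,\dots,e'_g,f'_1,\dots,f'_g$ of $D'$ such that
$$\psi e_i'=e_i\ \ (i\le2),\qquad \phi e_i=e_i'\ \ (i\ge3),\qquad \phi f_i=f_i'\ \ (\text{all }i).$$
Over $k$, Dieudonné theory shows that $\ker\phi=\operatorname{im}\psi$ has dimension two and that $\ker\psi=\operatorname{im}\phi$. Hence bases exist. A basis over a quotient of $R$ lifts to $R$, by lifting $e_1',e_2',e_3,\dots,e_g$ and the $f_i$ arbitrarily.

Suppose that $\mathcal F$ is complementary to the span of the $f_i$. Then it has a basis
$$v_j=e_j+\sum_i z_{ij}f_i\qquad(1\le j\le g).$$
The module $\mathcal F'$ is the direct sum of the span of $\phi v_3,\dots,\phi v_g$ and of its intersection with the span of $e_1',e_2'$ and the $f_i'$. Choose a basis of this intersection:
$$u_j=\sum_{i\le2}\alpha_{ij}e_i'+\sum_i b_{ij}f_i'\qquad(j=1,2).$$
We call such a basis of $(D,D')$, together with $(u_1,u_2)$, a *frame*.

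Write $\phi v_j=\beta_{1j}u_1+\beta_{2j}u_2$ for $j=1,2$. Since $\psi u_j=\alpha_{1j}v_1+\alpha_{2j}v_2$, we obtain
$$\alpha\beta=\beta\alpha=p,\qquad (z_{ij})=(\,b\beta\mid Z\,),\tag{2.1.1}$$
where $Z$ consists of the last $g-2$ columns. We denote by $c$ the upper $2\times2$ block of $b$.

The cokernel of $\operatorname{Lie}\phi$ is $\operatorname{coker}\alpha$, so the entries of $\alpha$ generate $\mathcal I$. The cokernel of $\mathcal F\to\mathcal F'$, which is $\omega_{H^\vee}$, equals $\operatorname{coker}\beta$. So the entries of $\beta$ also generate an ideal $\mathcal J$ that does not depend on the frame.

**Lemma 2.1.1.** *If $R=k$ and one of $\alpha,\beta$ is zero, then $H$ is isotropic.*

*Proof.* One of $H,H^\vee$ has a two-dimensional tangent space. Since it has order $p^2$, it is killed by Frobenius. Thus $H$ lies in the kernel of Frobenius or of Verschiebung on $A[p]$, and both kernels are isotropic. ∎

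If $H$ is isotropic over $R$, then $p\lambda$ descends to a polarization $\lambda'$ of $A'$. It gives an alternating form $\langle\,,\rangle'$ on $D'$ for which $\mathcal F'$ is isotropic, and $\langle\phi v,w\rangle'=\langle v,\psi w\rangle$. In this case we call a basis or a frame *symplectic* if
$$\langle e_i,f_j\rangle=\delta_{ij},\qquad \langle f_i,f_j\rangle=0,\tag{2.1.2}$$
$$\langle e_i,e_j\rangle=0,\qquad\langle e_1',e_2'\rangle'=0.\tag{2.1.3}$$

Symplectic bases exist and lift. Indeed, adding $\phi v$ to $e_2'$ changes $\langle e_1',e_2'\rangle'$ by $\langle e_1,v\rangle$, so we can make it vanish. Then $\langle e_1,e_2\rangle=p\langle e_1',e_2'\rangle'=0$, and we complete $e_1,e_2$ to a symplectic basis of $D$.

For each $x\in\mathcal N(k)$ we fix a frame at $x$ which satisfies (2.1.2), and which is symplectic if $H_x$ is isotropic. To find one, first choose the $e_i$. Then let the $f_i$ be the dual basis of a Lagrangian subspace complementary both to $\mathcal F$ and to the span of the $e_i$. All frames on deformations of $x$ will lift this frame.

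### 2.2. The blow-up

Let $\widetilde{\mathcal N}=\mathcal X\cup\mathcal X^{\rm iso}$ be the closure of the whole generic fiber in the blow-up. The entries of $\alpha$ embed its fiber over $x$ in $\mathbb P^3_k$.

Let $y$ be a closed point of this fiber. Near $y$ we have $\alpha=s\gamma$, where $s$ is an entry of $\alpha$ and the corresponding entry of $\gamma$ is $1$. Put $\Delta=\det\gamma$. By (2.1.1), $s\Delta\beta=p\gamma^*$. The matrix $\gamma^*$ has an entry $\pm1$, and $p$ is not a zero divisor. Therefore, for an element $t$ which is an entry of $\beta$ up to sign,
$$\alpha=s\gamma,\qquad\beta=t\gamma^*,\qquad p=st\Delta.\tag{2.2.1}$$
The elements $s$ and $t$ generate $\mathcal I$ and $\mathcal J$. Hence $s,t,\Delta$ define global Cartier divisors on $\widetilde{\mathcal N}$. We denote their restrictions to $\mathcal X$ by $S,T,B$, respectively.

Put
$$\ell=\gamma_{11}c_{12}-\gamma_{12}c_{11}+\gamma_{21}c_{22}-\gamma_{22}c_{21}.$$
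A direct computation gives
$$z_{12}-z_{21}=t\ell,\qquad(\alpha^{\mathsf T}c)_{12}-(\alpha^{\mathsf T}c)_{21}=s\ell.\tag{2.2.2}$$
In a symplectic frame, the second expression is $\langle u_1,u_2\rangle'$ and hence vanishes.

Since one entry of $\gamma$ is $1$, we can use $\Delta$ as a coordinate in place of the opposite entry of $\gamma$, and $\ell$ in place of an entry of $c$.

### 2.3. The isotropic component

The scheme $\mathcal N^{\rm iso}$ has parahoric level, so the local model argument of [dJ93b, RZ96] applies to it.

**Proposition 2.3.1.** *Let $x\in\mathcal N^{\rm iso}(k)$.*

1. *A closed point $y\in\widetilde{\mathcal N}$ over $x$ lies on $\mathcal X^{\rm iso}$ if and only if $\ell(y)=0$.*
2. *At such a point $\mathcal X^{\rm iso}$ is regular, and $s,t,\Delta$ are transversal on it.*
3. *If $\alpha(x)=\beta(x)=0$, the scheme-theoretic fiber $\mathcal X^{\rm iso}_x\subset\mathbb P^3_k$ is cut out by $\ell$, viewed as a linear form in $\gamma$.*
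4. *If $\alpha(x)$ is invertible, then $\mathcal N^{\rm iso}$ is smooth at $x$.*

*Proof.* Let $U$ be the affine $W$-scheme of quadruples $(Z,b,\alpha,\beta)$ such that $\alpha\beta=\beta\alpha=p$ and the matrices $(b\beta\mid Z)$ and $\alpha^{\mathsf T}c$ are symmetric. The frame at $x$ defines a point $u\in U(k)$.

Let $R^\square$ classify deformations of $x$ in $\mathcal N^{\rm iso}$ together with a symplectic frame. Since such frames lift, $R^\square$ is a power series ring over $\widehat{\mathcal O}_{\mathcal N^{\rm iso},x}$.

It is also a power series ring over $\widehat{\mathcal O}_{U,u}$. To see this, consider a square-zero extension of artinian rings, and lift the symplectic basis to the values of the two crystals on it. The forms on the crystals are alternating, also for $p=2$, because they are Chern classes of line bundles. A lift of the point of $U$ then defines lifts of $\mathcal F$ and $\mathcal F'$ which are isotropic and compatible with $\phi$ and $\psi$. By Grothendieck–Messing theory [Mes72], these give a lift of $(A,A',\phi,\psi,\lambda,\lambda')$ with its frame.

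Blow-ups and closures commute with flat base change, so we may replace $\mathcal N^{\rm iso}$ by $U$. On a chart of the blow-up of $U$, the closure of the generic fiber is
$$\operatorname{Spec}W[Z,b,\gamma,s,t]\big/\big(st\Delta-p,\ \ell,\ z_{ij}-z_{ji}\ (i<j,\ j\ge3)\big),$$
with one entry of $\gamma$ equal to $1$. Indeed, this is a closed subscheme of the corresponding chart of $U\times\mathbb P^3$, and it has the correct generic fiber. It is flat, being an affine space over $W[s,t,\Delta]/(st\Delta-p)$. Statements (1)–(3) follow.

If $\alpha$ is invertible, then $\beta=p\alpha^{-1}$, and the symmetry of $\alpha^{\mathsf T}c$ implies that of $c\beta$. So $U$ is smooth there, which proves (4). ∎

## 3. Regularity of the model

Throughout this section, $y\in\mathcal X(k)$ is a point with image $x\in\mathcal N(k)$.

### 3.1. The equations to second order

Let $R_0=\widehat{\mathcal O}_{\mathcal N,x}$, with maximal ideal $\mathfrak m_0$, and put
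$$\mathfrak a=(p)+\mathfrak m_0^3+\mathfrak m_0^{[p]}.$$
The maximal ideal of the $k$-algebra $R_0/\mathfrak a$ has nilpotent divided powers. We take $\xi^{[i]}=0$ for $i\ge3$. For odd $p$ we take $\xi^{[2]}=\xi^2/2$. For $p=2$, choose elements $\xi_i$ lifting a basis of the cotangent space and set
$$\Big(\sum_i a_i\xi_i+\eta\Big)^{[2]}=\sum_{i<j}a_ia_j\xi_i\xi_j\qquad(a_i\in k,\ \eta\in\mathfrak m_0^2).$$
The axioms hold because, in the maximal ideal of $R_0/\mathfrak a$, all squares and all triple products vanish.

The crystal property therefore identifies $(D,D',\phi,\psi,\langle\,,\rangle)$ over $R_0/\mathfrak a$ with the constant extension of its fiber at $x$. Choose a basis of $(D,D')$ over $R_0$ lifting the constant basis. Let $R_1=R_0[[w_1,\dots,w_4]]$ classify the choices of $(u_1,u_2)$, so that we have a frame over $R_1$. For $i<j$ put
$$\sigma_{ij}=[\langle e_i,e_j\rangle(x)]+z_{ij}-z_{ji}.$$

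**Lemma 3.1.1.**

1. *The maximal ideal of $R_1$ is generated by $p$ and the elements $a-[a(x)]$, where $a$ runs over the entries of $Z,b,\alpha,\beta$.*
2. *We have $\sigma_{ij}\in\mathfrak aR_1$.*

*Proof.* Consider a local $W$-algebra map $R_1\to k[\varepsilon]$ killing the elements in (1). It kills $\mathfrak a$, and both Hodge filtrations become constant in the crystalline trivialization. Hence $A$ and $A'$ become constant deformations. By rigidity, so do $\phi$ and $H$. The vectors $u_1,u_2$ are constant as well, so the map factors through $k$. This proves (1).

For (2), the form is constant modulo $\mathfrak a$. By (2.1.2) we get $\sigma_{ij}\equiv\langle v_i,v_j\rangle=0$. ∎

### 3.2. Reduction to a hypersurface

Let $Q$ be the completion of
$$W[Z,b,\gamma,s,t]/(st\Delta-p)$$
at the point defined by $y$, where again one entry of $\gamma$ equals $1$. It is regular of dimension $g^2+5$. By Lemma 3.1.1(1) and (2.2.1), there is a surjection
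$$Q\longrightarrow\widehat{\mathcal O}_{\widetilde{\mathcal N},y}[[w_1,\dots,w_4]].\tag{3.2.1}$$

Let $\mathfrak n\subset Q$ be generated by the elements listed in Lemma 3.1.1(1), with $\alpha=s\gamma$ and $\beta=t\gamma^*$. By Lemma 3.1.1(2), the kernel of (3.2.1) contains elements
$$\sigma_{ij}-\epsilon_{ij},\qquad\epsilon_{ij}\in(p)+\mathfrak n^3+\mathfrak n^{[p]}.\tag{3.2.2}$$
All of them lie in $\mathfrak n$.

Consider the $\binom g2-1$ equations (3.2.2) with $j\ge3$. At the closed point, their Jacobian matrix with respect to the entries $z_{ij}$ $(i<j,\ j\ge3)$ of $Z$ is the identity. So they eliminate these variables. The resulting quotient $\overline Q$ of $Q$ is the completion at a $k$-point of
$$W[s,t,\Delta,\ell,x_1,\dots,x_{n+2}]/(st\Delta-p).\tag{3.2.3}$$
It is regular of dimension $n+6$. Let $\mathfrak m$ be its maximal ideal. By (2.2.2), the remaining equation has an image $\sigma\in\overline Q$ satisfying
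$$\sigma\equiv[\langle e_1,e_2\rangle(x)]+t\ell\pmod{(p)+\mathfrak m^3+\mathfrak m^{[p]}}.\tag{3.2.4}$$

The schemes $\mathcal X$ and $\mathcal X^{\rm iso}$ are flat, with smooth generic fibers of dimension $n$. By excellence, their completed local rings are reduced and equidimensional of dimension $n+1$. Since $\overline Q$ is factorial, we can write
$$\widehat{\mathcal O}_{\mathcal X,y}[[w]]=\overline Q/(h),\qquad\widehat{\mathcal O}_{\mathcal X^{\rm iso},y}[[w]]=\overline Q/(h'),$$
where $h'=1$ if $y\notin\mathcal X^{\rm iso}$. The two generic fibers are disjoint, so $p$ is nilpotent modulo $(h,h')$. By flatness, $h$ and $h'$ are then coprime. Both divide $\sigma$, and we conclude that
$$hh'\mid\sigma.\tag{3.2.5}$$

We divide the points $y$ into four classes:

- (i) $t(y)\ne0$;
- (ii) $t(y)=0$ and $\ell(y)\ne0$;
- (iii) $t(y)=\ell(y)=0$ and $(s\Delta)(y)=0$;
- (iv) $t(y)=\ell(y)=0$ and $(s\Delta)(y)\ne0$.

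In classes (ii)–(iv), $H_x$ is isotropic by Lemma 2.1.1. The frame at $x$ is then symplectic, and the constant in (3.2.4) is zero.

### 3.3. Points of class (i)

The ring $\overline Q$ is a power series ring in $\ell-[\ell(y)]$ over a regular ring containing $s,t,\Delta$. By (3.2.4), $\partial\sigma/\partial\ell$ is a unit. Hence $\sigma$ is prime, and (3.2.5) gives $(h)=(\sigma)$ and $y\notin\mathcal X^{\rm iso}$. Eliminating $\ell$ from (3.2.3), we see that $\mathcal X$ is regular at $y$ and that $s,\Delta$ are transversal.

If $H_x$ were isotropic, (3.2.4) would give $\ell(y)=0$. This would contradict Proposition 2.3.1(1). So $H_x$ is not isotropic, and $s(y)\ne0$ by Lemma 2.1.1.

### 3.4. Points of class (ii)

We have $(s\ell)(y)=0$ by (2.2.2), so $s(y)=0$ and $p\in\mathfrak m^2$. Hence
$$\sigma\equiv[\ell(y)]\,t\pmod{\mathfrak m^2}.$$
Again $(h)=(\sigma)$ and $y\notin\mathcal X^{\rm iso}$. Since $s,t,\Delta$ are transversal in $\overline Q$, the scheme $\mathcal X$ is regular at $y$ and $s,\Delta$ are transversal on it.

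### 3.5. Points of class (iii)

By Proposition 2.3.1, $y$ lies on $\mathcal X^{\rm iso}$, the ring $\overline Q/(h')$ is regular, and $s,t,\Delta$ are transversal in it. We write a bar for classes in $V=\mathfrak m/\mathfrak m^2$.

Here $p\in t\mathfrak m$. By (3.2.4), $\sigma$ lies in $\mathfrak m^2$, and its class in $\operatorname{Sym}^2V$ has the form
$$q=\bar t\mu+\nu^2,\qquad\mu\in\bar\ell+k\cdot\overline{s\Delta},\quad\nu\in V,$$
with $\nu=0$ if $p$ is odd. By (3.2.3), $\bar t$ and $\mu$ are linearly independent, so $q\ne0$. Since $h,h'\in\mathfrak m$, it follows from (3.2.5) that $q$ is a non-zero multiple of $\bar h\bar h'$.

We claim that $\bar t$ lies in the span of $\bar h$ and $\bar h'$. For odd $p$ this follows from unique factorization. For $p=2$, pass to the quotient $\bigwedge^2V$ of $\operatorname{Sym}^2V$ by the squares. There $\bar h\wedge\bar h'$ is a non-zero multiple of $\bar t\wedge\mu$, which proves the claim.

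Since $\bar t$ is not a multiple of $\bar h'$, the image of $h$ in $\overline Q/(h')$ has as its linear term a non-zero multiple of $\bar t$. In particular, this image is a prime element. As $p=st\Delta$ is nilpotent modulo $(h,h')$, it divides one of $s,t,\Delta$. These are transversal, so it equals $t$ up to a unit. Thus
$$(h,h')=(t,h').$$
It follows that $\overline Q/(h,h')$ is regular of dimension $n+4$ and that $s,\Delta$ are transversal in it. Therefore $\mathcal X$ is regular at $y$, the intersection $\mathcal X\cap\mathcal X^{\rm iso}$ is the Cartier divisor defined by $h'$, and $s,\Delta,h'$ are transversal on $\mathcal X$.

### 3.6. Points of class (iv)

Here $\alpha(x)$ is invertible. The blow-up is an isomorphism near $x$, and $H$ is a constant group over $R_0$. Let $\zeta\in\mu_p(R_0)$ be the Weil pairing of two generators of $H$. Then
$$R_0/(\zeta-1)=\widehat{\mathcal O}_{\mathcal N^{\rm iso},x}\cong W[[x_1,\dots,x_n]]$$
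by Proposition 2.3.1(4).

On the generic fiber of $\mathcal X$, the element $\zeta$ is a primitive $p$-th root of unity. By flatness, we get a surjection
$$W[\zeta_p][[x_1,\dots,x_n]]\longrightarrow\widehat{\mathcal O}_{\mathcal X,y}.$$
Both rings have dimension $n+1$ and the source is a domain, so this is an isomorphism. Thus $\mathcal X$ is regular at $y$, the intersection $\mathcal X\cap\mathcal X^{\rm iso}$ is defined by the regular parameter $\zeta-1$, and
$$(t)=(p)=(\zeta-1)^{p-1}.\tag{3.6.1}$$

## 4. The special fiber

Put $E=\mathcal X\cap\mathcal X^{\rm iso}$. Section 3 shows that $\mathcal X$ is regular and that $B,E,S$ are smooth divisors crossing normally. It also shows that the support of $T$ is $S\cup E$. In particular $\alpha=\beta=0$ on $S$, so there $H$ is killed by Frobenius and by Verschiebung. This proves parts (1) and (3) of Theorem 1.2.1.

By (2.2.1) we have $\operatorname{div}(p)=B+S+T$. It remains to compute $T$ and to show that the three divisors are non-empty.

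### 4.1. Multiplicities

**Proposition 4.1.1.** *We have $T=(p-1)E+pS$.*

*Proof.* Each component of $E$ has a closed point outside $B\cup S$. Such a point is of class (iv), so the multiplicity of $T$ along that component is $p-1$ by (3.6.1).

Let $S_0$ be a component of $S$, with multiplicity $a$ in $T$. Choose a closed point $y\in S_0\setminus E$, with image $x\in\mathcal N(k)$. It is of class (ii). By §3.4, $\widehat{\mathcal O}_{\mathcal X,y}[[w]]$ is the quotient of $Q$ by the elements (3.2.2), all of which lie in $\mathfrak n$. The completed local ring of the fiber $\mathcal X_x$ at $y$ is therefore $Q/\mathfrak n$. This is a power series ring over $k$ in three variables, coming from the free entries of $\gamma$. Hence $\mathcal X_x=\mathbb P^3_k$.

This fiber is connected and lies in the smooth divisor $S$, so it meets no component of $S$ other than $S_0$. Near the fiber we thus have
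$$T=(p-1)E+aS.$$
We compute the degrees of these three divisors on $\mathbb P^3_k$.

- The entries of $\alpha$ generate $\mathcal O(-S)$ and define the identity map $[\gamma]$ of $\mathbb P^3_k$. So $S$ has degree $-1$.
- The entries of $\beta$ generate $\mathcal O(-T)$ and define the linear automorphism $[\gamma^*]$. So $T$ has degree $-1$.
- By Proposition 2.3.1(3), $E\cap\mathbb P^3_k=\mathcal X^{\rm iso}_x$ is cut out by the linear form $\ell$, which is non-zero because $\ell(y)\neq0$. So $E$ has degree $1$.

We get $-1=(p-1)-a$, that is, $a=p$. ∎

### 4.2. Non-emptiness

First, every $x\in\mathcal N(k)$ with $H_x$ étale lies in the closure of $\mathrm{Sh}$. To see this, lift $(A_x,\lambda)$ to $W$, and lift two generators of $H_x$ to sections of $A[p]$ over a finite extension. The multiplicative part of $A[p]$ is dual to its étale quotient. After adding a suitable section of the multiplicative part to the second lift, the two sections pair non-trivially. They generate an étale subgroup which lifts $H_x$ and is generically non-isotropic.

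Now take for $A_x$ a product of supersingular elliptic curves, and let $H_x=\alpha_p^2$. By Proposition 2.3.1(3), there is a point $y\in\mathcal X^{\rm iso}$ over $x$ with $s=t=\Delta=0$. By Proposition 2.3.1(2), $y$ lies in the closure of the locus where $t=0$ and $s\Delta\ne0$. On that locus $H$ is étale, so $y\in\mathcal X$. Hence $y\in B\cap E\cap S$. This completes the proof of Theorem 1.2.1. ∎

### 4.3. Semi-stable reduction

*Proof of Corollary 1.2.2.* The multiplicities $1,p-1,p+1$ are prime to $p$. Hence, étale locally along its special fiber, $\mathcal X$ is smooth over a scheme $\prod x_i^{m_i}=p$, where the $m_i$ are the multiplicities of the components through the point.

The normalized base change to $\mathbb Z_p[p^{1/m}]$ is therefore toroidal. Since $B,E,S$ are globally defined, its cones are compatibly identified with the cones over faces of the triangle
$$\{(a_1,a_2,a_3)\in\mathbb R_{\ge0}^3:\ a_1+(p-1)a_2+(p+1)a_3=m\},$$
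with the integral structure induced by $\mathbb Z^3$. By the choice of $m$, the vertices are lattice points.

Choose a regular triangulation of this triangle which uses all of its lattice points. In dimension two, such a triangulation is unimodular. The associated projective toroidal modification is semi-stable [KKMS73, Chapters II and IV]. ∎

## 5. Applications to polarized abelian varieties

We use the notation of §1.3. If $d$ is cube-free and $p\mid d$, the type at $p$ is one of
$$(1,\dots,1,p^2),\qquad(1,\dots,1,p),\qquad(1,\dots,1,p,p).$$

### 5.1. The type $(1,\dots,1,p^2)$

Let $\mathcal A$ be the moduli scheme for the prime-to-$p$ part of the type. For $(A,\lambda,H)\in\mathcal N$, the annihilator $H^\perp\subset A[p]$ is finite locally free of order $p^{2g-2}$. Put $A^\sharp=A/H^\perp$, and let
$$\rho:A^\sharp\longrightarrow A/A[p]\cong A$$
be the natural isogeny, of degree $p^2$. The pair $(A^\sharp,\rho^*\lambda)$ defines a morphism $\mathcal N\to\mathcal A_{g,d}\otimes\mathbb Z_{(p)}$. This morphism is projective, since it parametrizes the subgroups $\ker\rho\subset A^\sharp[p]$ of order $p^2$ along which the polarization descends.

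At a geometric point of $\mathrm{Sh}$, write the $p$-adic Tate module of $A$ as $\Lambda=\Lambda_1\perp\Lambda_2$, with $\Lambda_1$ lifting $H$. The Tate module of $A^\sharp$ is $\Lambda^\sharp=p\Lambda_1\perp\Lambda_2$, which has type $(1,\dots,1,p^2)$. Conversely, a lattice $\Lambda^\sharp$ of this type determines
$$\Lambda=\Lambda^\sharp+p(\Lambda^\sharp)^\vee,\qquad H^\perp=\Lambda^\sharp/p\Lambda.$$
Hence $\mathrm{Sh}\cong\mathcal M_{\mathbb Q}$, and $\mathcal X\to\mathcal M\otimes\mathbb Z_{(p)}$ is a projective morphism extending this isomorphism.

### 5.2. The type $(1,\dots,1,p)$

This case is known: see [Yu09] for $g=2$ and [YZZ26] for odd $p$. We recall the argument in a form valid for all $g$ and $p$.

At a point $x\in\mathcal M(k)$, the form on $D$ has a two-dimensional radical $P_x$. First-order deformations are the kernel of the natural map
$$\operatorname{Hom}(\mathcal F,D/\mathcal F)\longrightarrow\textstyle\bigwedge^2\mathcal F^\vee,$$
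whose cokernel is $\bigwedge^2(\mathcal F\cap P_x)^\vee$. So $\mathcal M$ is smooth at $x$ unless $P_x\subset\mathcal F$.

Suppose that $P_x\subset\mathcal F$. Over $\widehat{\mathcal O}_{\mathcal M,x}$ write $D=P\perp D_1$ with $D_1$ unimodular. Choose this splitting, a basis of $P$ and a symplectic basis of $D_1$ to be constant to first order modulo $p$. Since $p\lambda^{-1}$ is $p$-integral and its image on de Rham homology at $x$ is $P_x$, the form on $P$ is $p$ times a perfect form.

The summand $\mathcal F_1=\mathcal F\cap D_1$ varies in the smooth Grassmannian of isotropic $(g-2)$-planes in $D_1$, which has relative dimension $n-3$. The quotient $\mathcal F/\mathcal F_1$ is the graph of a $2\times2$ matrix $X:P\to\mathcal F_1^\perp/\mathcal F_1$. Isotropy says that $\det X$ is $p$ times a unit.

By Grothendieck–Messing theory, these coordinates and $p$ generate the maximal ideal. After rescaling a row of $X$, a comparison of dimensions gives
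$$\widehat{\mathcal O}_{\mathcal M,x}\cong W[[X,x_1,\dots,x_{n-3}]]/(\det X-p).$$
Blowing up the reduced singular locus $X=0$ of the special fiber gives the equation $p=s^2\det\gamma$, where $X=s\gamma$. The result is regular, and its special fiber has simple normal crossings.

### 5.3. Proofs of the global statements

*Proof of Theorem 1.3.1.* The scheme $\mathcal M$ is smooth away from the primes dividing $d$. At each such prime we need a modification over $\mathbb Z_{(p)}$ that leaves the generic fiber unchanged.

For the type $(1,\dots,1,p^2)$ we use §5.1 and Theorem 1.2.1. For the type $(1,\dots,1,p)$ we use §5.2. For the type $(1,\dots,1,p,p)$, the prime $p$ divides $d_{g-1}$ and so is odd. The level is maximal parahoric, and by [YZZ26] successive blow-ups of Kottwitz–Rapoport strata give a regular model whose special fiber has normal crossings. Blowing up the strata of that divisor, if necessary, makes the crossings simple.

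These modifications are supported over distinct primes, so they glue. ∎

*Proof of Proposition 1.3.2.* If $p^2\nmid d$, then $\mathcal M$ is regular over $\mathbb Z_{(p)}$ by §5.2. So let $p$ be an odd prime with $p^2\mid d$. Let $\mathcal Y$ be the open and closed part of $\mathcal A_{g,d}\otimes\mathbb Z_{(p)}$ with the given prime-to-$p$ type. By [NO80], it is a flat local complete intersection, and the ordinary points are dense in its special fiber. In particular, it is reduced and Gorenstein.

Write $\mathcal Y=\mathcal Y_1\cup\mathcal Y_2$, where $\mathcal Y_1$ and $\mathcal Y_2$ are the closures of the types $(1,\dots,1,p,p)$ and $(1,\dots,1,p^2)$. The locus where the $p$-part of $\ker\lambda$ is killed by $p$ is flat [Gör03], so it equals $\mathcal Y_1$. It is normal and Cohen–Macaulay by [HR23]. In a Gorenstein scheme, a subscheme linked to a Cohen–Macaulay subscheme is Cohen–Macaulay [PS74]. Hence $\mathcal Y_2$ is Cohen–Macaulay.

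By Serre's criterion, it remains to show that $\mathcal Y_2$ is regular at ordinary points. At such a point, let $a_1,\dots,a_g$ be the elementary divisors of $\lambda$ on the étale Tate module. Their product is $p^2$. In Serre–Tate coordinates [Kat81], $\mathcal Y$ is defined by the equations $q_{ij}^{a_j}=q_{ji}^{a_i}$.

If $(a_i)=(1,\dots,1,p^2)$, then $\mathcal Y$ is smooth at the point. If $(a_i)=(1,\dots,1,p,p)$, then $\mathcal Y$ is formally smooth over $\mu_p$, so it has two branches, both regular. In that case the point lies on $\mathcal Y_1$, so $\mathcal Y_2$ contains at most one of the two branches. ∎
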